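\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}_{\nu}}

\theoremstyle{plain}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\setlist{leftmargin=*}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\begin{document}
\title[Uniqueness of the soliton vector field]{An elementary proof of the uniqueness of the soliton vector field of a K\"ahler-Ricci shrinker}
\author{Claude}
\date{Autonomous unpublished manuscript}

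\begin{abstract}
We give a short proof that the soliton vector field of a complete shrinking gradient K\"ahler-Ricci soliton is determined, up to biholomorphism, by the underlying complex manifold. The proof uses neither algebraic geometry nor the compactness of the zero set of the vector field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $M$ be a connected complex manifold. A \emph{complete shrinking gradient K\"ahler-Ricci soliton}, or \emph{shrinker}, is a triple $(M,\,g,\,X)$ in which $g$ is a complete K\"ahler metric and $X=\nabla^{g}f$ is a real holomorphic gradient vector field, subject to
\begin{equation}\label{krs}
\rho_{\omega}+i\partial\bar{\partial}f=\omega.
\end{equation}
Here $\omega$ and $\rho_{\omega}$ are the K\"ahler and Ricci forms of $g$, and the scale has been fixed in the usual way. One calls $X$ the \emph{soliton vector field} and $f$ the \emph{soliton potential}.

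Shrinkers extend the notion of a K\"ahler-Einstein metric of positive curvature, and they occur as blow-up limits at Type I singularities of the K\"ahler-Ricci flow \cite{Nab10, EMT11}. For both reasons one would like to know how much of a shrinker is dictated by the complex structure. This article concerns the vector field.

\subsection{Main results}
We give a new proof of the following theorem of Conlon-Deruelle \cite[Theorem A]{CD26}, obtained independently by Esparza-Zhang \cite{EZ26}.

\begin{mtheorem}[Uniqueness of the soliton vector field]\label{main}
Let $(M,\,g_{1},\,X_{1})$ and $(M,\,g_{2},\,X_{2})$ be complete shrinking gradient K\"ahler-Ricci solitons on the same complex manifold $M$. Then there is a biholomorphism $\Psi$ of $M$ with $\Psi_{*}X_{1}=X_{2}$.
\end{mtheorem}

For compact $M$, a case which our proof includes, this is due to Tian-Zhu \cite{TZ02}. Conlon-Deruelle-Sun \cite[Theorem D]{CDS24} treated non-compact shrinkers with bounded Ricci curvature whose vector fields come from a common torus. Esparza \cite{Esp25} dispensed with the torus, and Cifarelli \cite{Cif22} dealt with toric shrinkers of arbitrary curvature.

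Both proofs of the general case start from the theorem of Sun-Zhang \cite{SZ24} that a shrinker is a polarised Fano fibration, and in particular that the zero set of $X$ is compact. This was proved with Birkar's boundedness theorem; a second proof, by heat kernel estimates, is given in \cite{EZ26}. The argument of \cite{CD26} continues with a Matsushima theorem obtained from H\"ormander's estimates, with Esparza's conjugacy theorem for maximal tori, which rests on Iwasawa's theorem, and with the non-compact Duistermaat-Heckman formula. That of \cite{EZ26} compares $g$ with a metric induced by an algebraic embedding. It also yields the uniqueness of $g$, which we do not address.

None of these results is needed here. From the theory of solitons we quote only Theorem \ref{known}: the scalar curvature is non-negative, $X$ is complete, and $f$ is proper and bounded below. The rest is integration by parts, Fourier series, and ordinary differential equations. There are three steps.
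\begin{itemize}
\item We expand holomorphic vector fields in eigenvectors of $[X,\,\cdot\,]$. One divergence identity puts every eigenvector in weighted $L^{2}$ (Proposition \ref{L2}), and those of negative weight are then parallel (Proposition \ref{parallel}). After a translation, neither soliton vector field has a negative part with respect to the other (Proposition \ref{zero}).
\item An explicit limit of compositions of flows then gives a biholomorphism after which $X_{1}$ and $X_{2}$ commute (Proposition \ref{conjugate}).
\item Commuting soliton vector fields are equal (Proposition \ref{equal}). This follows by comparing both shrinkers with a single averaged volume form.
\end{itemize}
Compactness of the zero set is replaced throughout by a trivial remark: an open set which is invariant under the flow of $X$ and contains its zeros is all of $M$.

Several of the ideas are borrowed. The Bochner argument in the first step is that of Futaki \cite{Fut88} and Tian-Zhu \cite[Appendix]{TZ00} on compact manifolds; for a related spectral analysis on non-compact shrinkers, see \cite{CHL26}. The limit in the second step is a wave operator, as in Nelson's proof of Sternberg's linearisation theorem \cite{Nel69}, and we prove its convergence in the way one linearises Euler-like vector fields \cite[Lemma 2.1]{Mei21}. Its closest precedent for shrinkers is \cite{Esp25}, where Reeb fields agreeing to high order along a compact analytic set are shown to be conjugate. The third step is the invariance and convexity argument of \cite{TZ02}, made non-compact by cutting off with a proper Hamiltonian, as in \cite[Lemma 3.5]{CD26}.

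\subsection{Notation}
The following conventions are in force throughout.
\begin{itemize}
\item $n=\dim_{\C}M$, and $J$ is the complex structure.
\item $\h$ is the Lie algebra of all holomorphic sections of $T^{1,0}M$, with the topology of locally uniform convergence.
\item For $Z\in\h$, $e^{tZ}$ is the flow of the real vector field $Z+\bar{Z}$. We call $Z$ \emph{complete} if this flow is defined for all $t\in\R$.
\item For $\omega=ig_{k\bar{l}}\,dz^{k}\wedge d\bar{z}^{l}$, we write $|Z|^{2}=g_{k\bar{l}}Z^{k}\bar{Z}^{l}$, $\nabla^{1,0}h=g^{k\bar{l}}h_{\bar{l}}\,\partial_{k}$, and $\Delta_{\omega}h=g^{k\bar{l}}h_{k\bar{l}}$.
\item On a shrinker, $V:=\nabla^{1,0}f\in\h$. Thus $e^{tV}$ is the flow of $X$ and $e^{itV}$ is the flow of the Killing field $JX$.
\item $\zeta:\R\to[0,1]$ is smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
\end{itemize}

\section{Preliminaries}

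\subsection{Volume forms and holomorphy potentials}
Let $\nu$ be a smooth positive volume form, written locally as $e^{-\phi}\prod_{k}i\,dz^{k}\wedge d\bar{z}^{k}$, and set $\omega_{\nu}:=i\partial\bar{\partial}\phi$. The divergence of a smooth $(1,0)$-vector field $E$ is
\[
\dv E=\partial_{k}E^{k}-E\phi,
\]
and $\int_{M}(\dv E)\,\nu=0$ if $E$ has compact support. For $Z\in\h$, we define
\[
u_{\nu}(Z):=-\dv Z.
\]
These constructions commute with pullback by biholomorphisms. The local formula gives the following at once.

\begin{lemma}\label{potential}
Let $Z,\,Z'\in\h$ and let $\psi$ be a smooth real function.
\begin{enumerate}
\item If $\omega_{\nu}>0$, then $Z=\nabla^{1,0}u_{\nu}(Z)$ with respect to $\omega_{\nu}$.
\item $u_{e^{-\psi}\nu}(Z)=u_{\nu}(Z)+Z\psi$ and $u_{\nu}([Z,Z'])=Zu_{\nu}(Z')-Z'u_{\nu}(Z)$.
\item At a zero of $Z$, $-u_{\nu}(Z)$ is the trace of the linearisation of $Z$, whatever $\nu$ is.
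\item $u_{\nu}(Z)$ is real if the flow of $iZ$ preserves $\nu$.
\end{enumerate}
\end{lemma}

\subsection{Properties of shrinkers}
For the rest of this section, we fix a shrinker $(M,\,g,\,X)$.

\begin{theorem}\label{known}
The following hold.
\begin{enumerate}
\item \textnormal{(\cite[Theorem 1.3]{Zha09}).} The scalar curvature $R_{g}$ is non-negative and $X$ is complete.
\item \textnormal{(\cite[Theorem 1.1]{CZ10}).} For each $p\in M$, there are constants $c,\,C$ such that $f\geq\frac{1}{2}(d_{g}(p,\cdot)-c)^{2}-C$. In particular, $f$ is proper and bounded below.
\end{enumerate}
\end{theorem}

Put $\nu:=e^{-f}\omega^{n}$, so that \eqref{krs} reads $\omega_{\nu}=\omega$. The real function $u_{\nu}(V)=|V|^{2}-\Delta_{\omega}f$ has the same gradient as $f$, and we add a constant to $f$ to make the two equal. Since $\Delta_{\omega}f=n-\frac{1}{2}R_{g}$, we then have
\begin{equation}\label{normal}
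u_{\nu}(V)=f,\qquad |V|^{2}\leq f+n.
\end{equation}
Consequently, the compactly supported functions $\chi_{r}:=\zeta(f/r)$ increase to $1$ as $r\to\infty$, and $\sup_{M}|\partial\chi_{r}|\to0$.

The zero set of the Killing field $JX$ is a closed submanifold \cite[Chapter II, \S5]{Kob72}, on which $f$ is locally constant. Hence each set
\[
C_{c}:=\{V=0\}\cap\{f=c\}
\]
is compact and has finitely many components. We write $F:=C_{\min f}$ for the minimum set of $f$.

\begin{lemma}[cf.~{\cite[Lemma 2.34]{CDS24}}]\label{flow}
The flow of $V$ has the following properties.
\begin{enumerate}
\item For each $x\in M$, $e^{-tV}x$ accumulates at a zero of $V$ as $t\to\infty$. Hence $M$ is the only open set which is invariant under the flow and contains every zero of $V$.
\item If $Z\in\h$ and $[V,Z]=0$, then $Z$ is complete and its flow preserves each $C_{c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
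(i) Along the backward orbit, $f$ decreases at the rate $|X|_{g}^{2}$. As $f$ is proper and bounded below, the orbit is relatively compact and $|X|_{g}^{2}$ is integrable along it.

(ii) The maps $e^{tV}$ send integral curves of $Z$ to integral curves of $Z$. An integral curve which starts in $C_{c}$ is therefore fixed by them, so it consists of critical points of $f$. It thus remains in the compact set $C_{c}$ and exists for all time. Now fix $s>0$. The set of points whose integral curve exists on $[-s,s]$ is open, invariant under $e^{tV}$, and contains the zeros of $V$. By (i), it is $M$.
\end{proof}

\subsection{The weights of holomorphic vector fields}
The isometries of $g$ that fix a given point form a compact Lie group \cite[Chapter II, \S1]{Kob72}. The closure of $\{e^{itV}\}_{t\in\R}$ in the isometry group is therefore a compact torus $T$. It acts holomorphically, preserves $f$ and $V$, and fixes every zero of $V$.

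For $\lambda\in\R$, let $\h_{\lambda}:=\{Z\in\h\,|\,[V,Z]=\lambda Z\}$. We call $\lambda$ a \emph{weight} if $\h_{\lambda}\neq0$. Note that
\[
[\h_{\lambda},\h_{\lambda'}]\subseteq\h_{\lambda+\lambda'},\qquad (e^{tV})_{*}Z=e^{-\lambda t}Z\quad\text{for }Z\in\h_{\lambda}.
\]
By the Cauchy estimates, the $T$-invariant norms $\|Z\|_{r}^{2}:=\int_{\{f<r\}}|Z|^{2}\,\nu$, $r>\min f$, define the topology of $\h$. A character $\kappa$ of $T$ is determined by the number $\lambda$ for which $\kappa(e^{itV})=e^{i\lambda t}$, and the corresponding Fourier coefficient $Z_{\lambda}:=\int_{T}\overline{\kappa(\gamma)}\,\gamma^{*}Z\,d\gamma$ of $Z\in\h$ lies in $\h_{\lambda}$. So we have an expansion
\begin{equation}\label{fourier}
Z=\sum_{\lambda}Z_{\lambda},
\end{equation}
which is orthogonal and convergent in each norm $\|\cdot\|_{r}$. Let $\h_{+}$ be the closed subspace of those $Z$ with $Z_{\lambda}=0$ for all $\lambda\leq0$. By continuity of the bracket, $[\h_{0}\oplus\h_{+},\,\h_{+}]\subseteq\h_{+}$.

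\begin{lemma}\label{gap}
Every element of $\h_{+}$ vanishes on $F$. Moreover, there is $\delta>0$ such that
\begin{equation}\label{decay}
\|(e^{tV})_{*}N\|_{r}\leq e^{-2\delta t}\|N\|_{r}\qquad\text{for all $N\in\h_{+}$, $t\geq0$, and $r>\min f$.}
\end{equation}
\end{lemma}

\begin{proof}
At $p\in F$, the linearisation of $V$ is the complex Hessian of $f$, which is non-negative. So there are holomorphic coordinates centred at $p$ in which $V=\sum_{k}a_{k}z^{k}\partial_{k}+O(|z|^{2})$ with all $a_{k}\geq0$. Let $0\neq Z\in\h_{\lambda}$, and let $z^{m}\partial_{j}$ be a monomial of lowest degree in its Taylor series. The equation $[V,Z]=\lambda Z$ gives
\[
\lambda=\textstyle\sum_{k}m_{k}a_{k}-a_{j}.
\]
If $\lambda>0$, then $m\neq0$, that is, $Z(p)=0$. Also, only finitely many numbers of this form lie below any given bound, so the positive weights are bounded below by some $2\delta>0$. Both assertions now follow from \eqref{fourier}.
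\end{proof}

The next proposition is the only integral estimate at infinity that requires an idea. The vector field $E$ in its proof is chosen so that the Hessian of $f$, and with it the Ricci curvature, drops out.

\begin{prop}[cf.~{\cite[Proposition 2.4]{CD26}}]\label{L2}
Let $Z\in\h_{\lambda}$ and $u:=u_{\nu}(Z)$. Then
\[
\int_{M}(1+|Z|^{2}+|u|^{2})\,\nu<\infty\qquad\text{and}\qquad\int_{M}u\,\nu=0.
\]
\end{prop}

\begin{proof}
By Lemma \ref{potential}(i), (ii) and \eqref{normal},
\begin{equation}\label{Vu}
\bar{V}u=Zf,\qquad Vu=\lambda u+Zf.
\end{equation}
Set $Q:=1+|Z|^{2}+|u|^{2}$ and
\[
E:=QV-\overline{Zf}\,Z.
\]
Then $Ef=Q|V|^{2}-|Zf|^{2}\geq0$ by the Cauchy-Schwarz inequality. Since $\zeta'\leq0$, this gives
\begin{equation}\label{flux}
\int_{M}\chi_{r}(\dv E)\,\nu=-\frac{1}{r}\int_{M}\zeta'(f/r)\,(Ef)\,\nu\geq0.
\end{equation}
Using $\nabla_{V}Z=\lambda Z+\nabla_{Z}V$ and \eqref{Vu}, we compute
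\begin{align*}
V|Z|^{2}&=\lambda|Z|^{2}+f_{k\bar{l}}Z^{k}\bar{Z}^{l},\\
V|u|^{2}&=\lambda|u|^{2}+\bar{u}\,Zf+u\,\overline{Zf},\\
\dv(\overline{Zf}\,Z)&=f_{k\bar{l}}Z^{k}\bar{Z}^{l}-u\,\overline{Zf}.
\end{align*}
As $\dv V=-f$ and $|Zf|\leq|Z|\sqrt{f+n}$, it follows that
\begin{align*}
\operatorname{Re}\dv E&=-fQ+\lambda(|Z|^{2}+|u|^{2})+3\operatorname{Re}(\bar{u}\,Zf)\\
&\leq\Bigl(|\lambda|+\tfrac{3}{2}\sqrt{f+n}-f\Bigr)Q.
\end{align*}
The last bracket is at most $-1$ outside a compact set $K$. So \eqref{flux} yields $\int_{M\setminus K}\chi_{r}Q\,\nu\leq C\int_{K}Q\,\nu$ with $C$ independent of $r$, and $Q$ is integrable. Finally, $\int_{M}\chi_{r}u\,\nu=\int_{M}(Z\chi_{r})\,\nu\to0$ as $r\to\infty$.
\end{proof}

\begin{prop}[cf.~{\cite[Appendix]{TZ00}}]\label{parallel}
If $Z\in\h_{\lambda}$ with $\lambda<0$, then $Z$ is parallel.
\end{prop}

\begin{proof}
Let $u:=u_{\nu}(Z)$ and $W:=\nabla^{1,0}\bar{u}$, so that $Wu=|W|^{2}$. We have $\Delta_{\omega}u-\bar{V}u=\dv Z=-u$. Hence, by \eqref{Vu},
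\[
\dv W=\overline{\Delta_{\omega}u-Vu}=-(1+\lambda)\bar{u}.
\]
This gives the two identities
\begin{align}
\dv(uW)&=|W|^{2}-(1+\lambda)|u|^{2},\label{first}\\
\dv(\nabla_{\bar{W}}W)&=\partial_{k}\bar{W}^{l}\,\partial_{\bar{l}}W^{k}+\bar{W}(\dv W)+\phi_{k\bar{l}}W^{k}\bar{W}^{l}=|\bar{\partial}W|^{2}-\lambda|W|^{2}.\label{second}
\end{align}
In \eqref{second}, we used $(\nabla_{\bar{W}}W)^{k}=\bar{W}^{l}\partial_{\bar{l}}W^{k}$, the equation $\phi_{k\bar{l}}=g_{k\bar{l}}$, and the symmetry of $\nabla_{\bar{k}}\nabla_{\bar{l}}\bar{u}$. Integrate both identities against $\chi_{r}^{2}\,\nu$ and apply Young's inequality. The result is
\begin{align*}
\tfrac{1}{2}\int_{M}\chi_{r}^{2}|W|^{2}\,\nu&\leq\int_{M}\bigl(\chi_{r}^{2}+2|\partial\chi_{r}|^{2}\bigr)|u|^{2}\,\nu,\\
-\lambda\int_{M}\chi_{r}^{2}|W|^{2}\,\nu&\leq\int_{M}|\partial\chi_{r}|^{2}|W|^{2}\,\nu.
\end{align*}
Let $r\to\infty$. By Proposition \ref{L2}, the first inequality shows that $W\in L^{2}(\nu)$, and the second then shows that $W=0$. Thus $\partial u=0$, and so $\nabla_{j}Z^{k}=g^{k\bar{l}}u_{j\bar{l}}=0$. As $Z$ is holomorphic, it is parallel.
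\end{proof}

\begin{corollary}\label{split}
Let $\mathfrak{p}:=\bigoplus_{\lambda<0}\h_{\lambda}$. Then $\h=\mathfrak{p}\oplus\h_{0}\oplus\h_{+}$, and:
\begin{enumerate}
\item $\mathfrak{p}$ is a finite-dimensional space of commuting complete vector fields, and $f(e^{P}p)=f(p)+|P|^{2}$ for all $P\in\mathfrak{p}$ and $p\in F$.
\item If $Z\in\h$ vanishes at some zero of $V$, then $Z\in\h_{0}\oplus\h_{+}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The elements of $\mathfrak{p}$ are parallel, so they commute, they are complete, and $\dim_{\C}\mathfrak{p}\leq n$. The splitting is then \eqref{fourier}. The curve $e^{tP}p$ is a geodesic issuing from a critical point of $f$, and $\Ric(P+\bar{P},\,\cdot\,)=0$. By \eqref{krs}, the second derivative of $f$ along it is $2|P|^{2}$. This proves (i).

If $Z$ and $V$ both vanish at $q$, then $T$ fixes $q$, so every Fourier coefficient $Z_{\lambda}$ vanishes at $q$. Those with $\lambda<0$ are parallel, hence zero. This proves (ii).
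\end{proof}

\section{Proof of Theorem \ref{main}}

We now consider two shrinkers on $M$. The objects attached to them are written $V_{j}$, $f_{j}$, $\nu_{j}$, $T_{j}$, $\h^{j}_{\lambda}$, $\h^{j}_{+}$ for $j=1,\,2$.

\subsection{A common zero}

\begin{prop}\label{zero}
After pulling back the second shrinker by a biholomorphism, $V_{1}$ and $V_{2}$ have a common zero. In particular, $V_{2}\in\h^{1}_{0}\oplus\h^{1}_{+}$ and $V_{1}\in\h^{2}_{0}\oplus\h^{2}_{+}$.
\end{prop}

\begin{proof}
Let $\mathfrak{p}$ and $F$ refer to the first shrinker. By Corollary \ref{split}(i), the map $(P,p)\mapsto e^{P}p$ from $\mathfrak{p}\times F$ to $M$ is proper. So $f_{2}$ attains a minimum on its image $S$, say at $e^{P_{0}}q$ with $q\in F$. Pull back the second shrinker by $e^{P_{0}}$. Since this map preserves $S$, the new $f_{2}|_{S}$ has a minimum at $q$, which is a zero of $V_{1}$.

Write $V_{2}=P+A+N$ with $P\in\mathfrak{p}$, $A\in\h^{1}_{0}$, and $N\in\h^{1}_{+}$. The curve $e^{tP}q$ lies in $S$, the curve $e^{tA}q$ lies in $F\subseteq S$ by Lemma \ref{flow}(ii), and $N(q)=0$ by Lemma \ref{gap}. Therefore $|X_{2}|^{2}_{g_{2}}=X_{2}f_{2}=0$ at $q$. The last assertion is Corollary \ref{split}(ii).
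\end{proof}

\subsection{A conjugation principle}
A perturbation of positive weight can be absorbed by a change of variables.

\begin{lemma}[cf.~{\cite{Nel69}}]\label{wave}
On a shrinker, suppose that $A\in\h$ is complete and that $N:=A-V\in\h_{+}$. Then, as $t\to\infty$, the biholomorphisms
\[
\Omega_{t}:=e^{tA}\circ e^{-tV}
\]
converge locally uniformly to a biholomorphism $\Omega$ from $M$ onto an open subset of $M$, and $\Omega^{*}A=V$.
\end{lemma}

\begin{proof}
Identify each $Z\in\h$ with $Z+\bar{Z}$. The curves $x(t)=\Omega_{t}^{-1}(y)$, $y\in M$, are the solutions of $\dot{x}=-\bigl((e^{tV})_{*}N\bigr)(x)$. In the variable $\sigma:=e^{-\delta t}\in(0,1]$, this equation becomes
\begin{equation}\label{ode}
\frac{dx}{d\sigma}=Y_{\sigma}(x),\qquad Y_{\sigma}:=\frac{1}{\delta\sigma}(e^{tV})_{*}N.
\end{equation}
By \eqref{decay}, $Y_{\sigma}\to0$ in $\h$ as $\sigma\to0$. Setting $Y_{0}:=0$, we obtain a vector field which is continuous on $[0,1]\times M$ and holomorphic in $x$. Local existence, uniqueness, and continuous dependence thus hold for \eqref{ode} on $[0,1]$. Every solution continues up to $\sigma=1$, because for $\sigma>0$ it is one of the curves above.

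Let $\Omega(x)$ be the value at $\sigma=1$ of the solution equal to $x$ at $\sigma=0$. The value at $\sigma=1$ of the solution equal to $x$ at $\sigma=e^{-\delta t}$ is $\Omega_{t}(x)$. By continuous dependence, $\Omega_{t}\to\Omega$ locally uniformly, so $\Omega$ is holomorphic. By uniqueness, it is injective, hence a biholomorphism onto an open set. Letting $t\to\infty$ in $\Omega_{t}\circ e^{sV}=e^{sA}\circ\Omega_{t-s}$ gives $\Omega^{*}A=V$.
\end{proof}

\begin{prop}\label{conjugate}
Suppose that $V_{2}\in\h^{1}_{0}\oplus\h^{1}_{+}$ and $V_{1}\in\h^{2}_{0}\oplus\h^{2}_{+}$. Then there is a biholomorphism $\Omega$ of $M$ with $[V_{1},\,\Omega^{*}V_{2}]=0$.
\end{prop}

\begin{proof}
Let $A_{1}\in\h^{2}_{0}$ be the weight zero part of $V_{1}$ with respect to $V_{2}$, and let $A_{2}\in\h^{1}_{0}$ be that of $V_{2}$ with respect to $V_{1}$. Both are complete by Lemma \ref{flow}(ii). By \eqref{decay},
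\begin{equation}\label{limits}
A_{1}=\lim_{t\to\infty}(e^{tV_{2}})_{*}V_{1},\qquad A_{2}=\lim_{t\to\infty}(e^{tV_{1}})_{*}V_{2}.
\end{equation}

\begin{claim}\label{unipotent}
$A_{1}-V_{1}\in\h^{1}_{+}$ and $A_{2}-V_{2}\in\h^{2}_{+}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{unipotent}]
The flows of $V_{2}$ and $iV_{2}$ define a holomorphic action of $\C$ on $M$. Taylor expansion in the group variable gives
\[
(e^{tV_{2}})_{*}V_{1}-V_{1}=\sum_{k\geq1}\frac{(-t)^{k}}{k!}(\operatorname{ad}V_{2})^{k}V_{1},
\]
with convergence in $\h$ for every $t$. Now $[V_{2},V_{1}]=[V_{2}-A_{2},V_{1}]\in\h^{1}_{+}$, and $\operatorname{ad}V_{2}$ preserves $\h^{1}_{+}$. So every term lies in the closed subspace $\h^{1}_{+}$, and \eqref{limits} gives the first assertion. The second is symmetric.
\end{proof}

Lemma \ref{wave} therefore provides open holomorphic embeddings of $M$ into itself,
\[
\Omega:=\lim_{t\to\infty}e^{tA_{1}}\circ e^{-tV_{1}},\qquad\Omega':=\lim_{t\to\infty}e^{tA_{2}}\circ e^{-tV_{2}},
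\]
with $\Omega^{*}A_{1}=V_{1}$ and $(\Omega')^{*}A_{2}=V_{2}$. Since $A_{1}$ commutes with $V_{2}$, and since holomorphic maps converge together with their derivatives,
\[
\Omega^{*}V_{2}=\lim_{t\to\infty}(e^{-tV_{1}})^{*}(e^{tA_{1}})^{*}V_{2}=\lim_{t\to\infty}(e^{tV_{1}})_{*}V_{2}=A_{2}.
\]
This commutes with $V_{1}$, so it only remains to see that $\Omega$ is onto.

The open embedding $\Theta:=\Omega\circ\Omega'$ satisfies $\Theta^{*}V_{2}=(\Omega')^{*}A_{2}=V_{2}$. Its image is thus open and invariant under the flow of $V_{2}$. Let $C_{c}$ refer to the second shrinker. By Lemma \ref{potential}(iii), the value of $f_{2}$ at a zero of $V_{2}$ depends only on the linearisation of $V_{2}$ there, so $\Theta^{-1}(C_{c})=C_{c}$. The compact set $\Theta(C_{c})=C_{c}\cap\Theta(M)$ is then open in $C_{c}$, and so is a union of components of $C_{c}$. Being homeomorphic to $C_{c}$, it has the same finite number of components, and hence equals $C_{c}$. Thus $\Theta(M)$ contains every zero of $V_{2}$. By Lemma \ref{flow}(i), $\Theta$ is onto, and therefore so is $\Omega$.
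\end{proof}

\subsection{Commuting soliton vector fields}

\begin{prop}[cf.~{\cite{TZ02}, \cite[Theorem D]{CDS24}}]\label{equal}
If $[V_{1},V_{2}]=0$, then $V_{1}=V_{2}$.
\end{prop}

\begin{proof}
The tori $T_{1}$ and $T_{2}$ commute, so $G:=T_{1}\times T_{2}$ acts holomorphically on $M$ and preserves both $V_{1}$ and $V_{2}$. With $d\gamma$ the Haar probability measure of $G$, form the geometric means
\[
\tilde{\nu}_{j}:=\nu_{j}\exp\int_{G}\log\frac{\gamma^{*}\nu_{j}}{\nu_{j}}\,d\gamma,\qquad\mu:=\sqrt{\tilde{\nu}_{1}\tilde{\nu}_{2}}.
\]
These volume forms are $G$-invariant. Since $\omega_{\nu}$ and $u_{\nu}(Z)$ are affine in $\log\nu$, the forms $\omega_{\tilde{\nu}_{j}}=\int_{G}\gamma^{*}\omega_{j}\,d\gamma$ and $\eta:=\omega_{\mu}$ are K\"ahler. We do not need them to be complete. By Lemma \ref{potential}(iv), the functions
\[
a:=u_{\mu}(V_{1}),\qquad b:=u_{\mu}(V_{2})
\]
are real.

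\begin{claim}\label{proper}
$a$ and $b$ are proper and bounded below.
\end{claim}

\begin{proof}[Proof of Claim \ref{proper}]
We have $2a=\int_{G}\gamma^{*}f_{1}\,d\gamma+v$, where $v:=u_{\tilde{\nu}_{2}}(V_{1})$. The first term is proper and bounded below because $G$ is compact. The function $v$ is real, and $X_{1}$ is its gradient with respect to $\omega_{\tilde{\nu}_{2}}$. So $v$ is non-increasing along each backward orbit of $X_{1}$. By Lemma \ref{flow}(i), such an orbit accumulates at a zero of $V_{1}$, and there $v=f_{1}$ by Lemma \ref{potential}(iii). Hence $v\geq\min f_{1}$ on $M$. The proof for $b$ is symmetric.
\end{proof}

\begin{claim}\label{invariant}
$(a-b)e^{-a}\eta^{n}$ and $(a-b)e^{-b}\eta^{n}$ are integrable, with integral zero.
\end{claim}

\begin{proof}[Proof of Claim \ref{invariant}]
By symmetry, we need only consider the first. Write $\mu=e^{-\psi}\nu_{1}$. Fix $Z\in\h$, $c\in\R$, and $r>0$, put $\theta(x):=\zeta(x/r)e^{-x}$, and for $s\in[0,1]$ set
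\[
\mu_{s}:=e^{-s\psi}\nu_{1},\qquad\eta_{s}:=\omega_{\mu_{s}},\qquad a_{s}:=u_{\mu_{s}}(V_{1}),\qquad h_{s}:=u_{\mu_{s}}(Z)+c.
\]
Then $\eta_{s}=(1-s)\omega_{1}+s\eta$ is K\"ahler and $a_{s}=(1-s)f_{1}+sa$. By Claim \ref{proper}, the functions $\theta(a_{s})$ are supported in a fixed compact set. Lemma \ref{potential}(ii) gives
\[
\frac{d}{ds}\int_{M}h_{s}\theta(a_{s})\,\eta_{s}^{n}=\int_{M}\Bigl(\theta(a_{s})Z\psi+h_{s}\theta'(a_{s})V_{1}\psi+h_{s}\theta(a_{s})\Delta_{\eta_{s}}\psi\Bigr)\eta_{s}^{n}.
\]
The right-hand side vanishes upon integrating the last term by parts, because $\nabla^{1,0}(h_{s}\theta(a_{s}))=\theta(a_{s})Z+h_{s}\theta'(a_{s})V_{1}$ with respect to $\eta_{s}$. Comparing $s=1$ with $s=0$, we find that
\begin{equation}\label{compare}
\int_{M}(u_{\mu}(Z)+c)\,\zeta(a/r)\,e^{-a}\eta^{n}=\int_{M}(u_{\nu_{1}}(Z)+c)\,\zeta(f_{1}/r)\,\nu_{1}.
\end{equation}
Now let $r\to\infty$. The choice $Z=0$, $c=1$ gives $\int_{M}e^{-a}\eta^{n}=\int_{M}\nu_{1}$, which is finite by Proposition \ref{L2}. Next take $c=0$ and $Z=V_{1}$ or $V_{2}$. Both lie in $\h^{1}_{0}$, so the right-hand side of \eqref{compare} tends to zero by the same proposition. On the left, $u_{\mu}(Z)$ is $a$ or $b$, hence is bounded below, and monotone convergence applies. Thus $ae^{-a}\eta^{n}$ and $be^{-a}\eta^{n}$ are both integrable, with integral zero.
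\end{proof}

Subtracting the two integrals in Claim \ref{invariant}, we obtain
\[
\int_{M}(a-b)\bigl(e^{-b}-e^{-a}\bigr)\,\eta^{n}=0.
\]
The integrand is positive wherever $a\neq b$. So $a=b$, and taking gradients with respect to $\eta$ gives $V_{1}=V_{2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The pullback of a shrinker by a biholomorphism is again a shrinker. By Proposition \ref{zero}, one such pullback of $(M,\,g_{2},\,X_{2})$ brings us to the situation of Proposition \ref{conjugate}. After a second pullback, by $\Omega$, the two soliton vector fields commute, and by Proposition \ref{equal} they coincide. Thus the composition $\Psi:=e^{P_{0}}\circ\Omega$ satisfies $\Psi^{*}X_{2}=X_{1}$ for the original vector fields, that is, $\Psi_{*}X_{1}=X_{2}$.\qed

\end{document}
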